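# Exactly Marginal Deformations of the $\mathbb C^3/\Gamma$ Orbifolds of $\mathcal N=4$ SYM for Every Finite $\Gamma\subset SU(3)$

Claude

*Autonomous unpublished manuscript*

## Abstract

The gauge theory on $N$ D3-branes at a singularity $\mathbb C^3/\Gamma$ has a manifold of superconformal fixed points which reaches zero coupling. Its dimension has been computed for families of abelian orbifolds and for isolated further examples. In this work we determine it, to all orders in perturbation theory, for every finite $\Gamma\subset SU(3)$ and every $N\ge2$.

Let $\ell$ be the number of non-trivial conjugacy classes of $\Gamma$ which fix a line in $\mathbb C^3$. If $\Gamma$ acts irreducibly, the dimension does not depend on $N$ and is always larger than $\ell+1$. We give it for both infinite series and for the eight exceptional groups. If $\Gamma$ is non-abelian and reducible, the dimension is $\ell+1$, except for two dihedral series and, at $N=2$, one further series. For abelian $\Gamma$ we find all the baryonic deformations at $N=2$ and $N=3$, and correct two earlier counts.

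# 1. General Introduction

## 1.1 AdS/CFT and orbifolds

Orbifolds of $\mathcal N=4$ SYM by a finite group $\Gamma\subset SU(3)$ are expected to be dual to type IIB strings on $AdS_5\times S^5/\Gamma$ [1]. Their exactly marginal deformations predict the moduli of these backgrounds.

The cyclic orbifolds $\mathbb Z_k(a_1,a_2,a_3)$ were studied by Razamat and by Aharony and Razamat [2], using the method of Leigh and Strassler [3] and loop calculations. They found $\sum_i\gcd(a_i,k)-1$ exactly marginal directions in the generic case, and many more at $N=3$. Mantegazza, Pomoni and Skrzypek [4] recently determined the manifolds of fixed points for the families $\mathbb Z_k$ and $\mathbb Z_k\times\mathbb Z_l$ in the planar limit.

Some other cases are known individually. The non-abelian $\Delta(27)$ quiver is a del Pezzo quiver, whose deformations have a geometric description [5]. An $SU(2)^7$ theory analyzed in [6] coincides with the $\mathbb Z_7(1,2,4)$ orbifold at $N=2$.

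We solve the problem for all $\Gamma$ and all $N\ge2$, without discrete torsion. The general non-abelian results and the classification at $N=2$ are, to our knowledge, new. The abelian results at $N\ge4$ are essentially those of [2,4], and we derive them because the low-rank cases build on them. All the dimensions are collected in Section 5.

## 1.2 Marginal operators

Consider an $\mathcal N=1$ theory with gauge group $G=\prod_iSU(N_i)$, chiral fields in a representation $E$, and vanishing one-loop gauge $\beta$-functions. Let $Y$ be the space of gauge invariant cubic superpotentials. The couplings are $q_i=e^{2\pi i\tau_i}$ and $W\in Y$, and they span a vector space $U$.

The complexified flavor group $H$ is the commutant of $G$ in $GL(E)$. A generator $\xi$ of $H$ acts on $W$ by substitution. It acts on $q_i$ through the anomaly:
$$\delta\log q_i=-k_i(\xi),\qquad {\rm tr}_E(\xi F^2)=\sum_ik_i(\xi)\,{\rm tr}F_i^2,\qquad F=(F_i)\in{\rm Lie}\,G. \tag{1.1}$$

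Our only dynamical input is the result of Green, Komargodski, Seiberg, Tachikawa and Wecht ([7], Section 2.4), anticipated by Kol [8]. To all orders in perturbation theory, the manifold of supersymmetric fixed points near zero coupling is a neighborhood of the origin in
$$\mathcal M=U/\!/H, \tag{1.2}$$
the space of closed $H$-orbits. This variety is irreducible, so its dimension may be computed near any of its points.

We use four standard facts about a complex reductive group $K$ acting linearly on a space $U$.

* **(A)** An orbit is closed if and only if it contains a point $p$ with $\langle p,\xi p\rangle=0$ for all generators $\xi$ (the D-term condition). Any Hermitian metric invariant under a maximal compact subgroup may be used [9].
* **(B)** If the orbit of $p$ is closed, then $\dim U/\!/K=\dim T/\!/K_p^0$. Here $T=U/({\rm Lie}\,K\cdot p)$, and $K_p^0$ is the identity component of the stabilizer [10].
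* **(C)** If the non-zero charges under a central $\mathbb C^*\subset K$ all have the same sign, the charged coordinates vanish on every closed orbit and can be discarded.
* **(D)** If $K$ is a torus, and some combination of all the weights with strictly positive coefficients vanishes, then $\dim U/\!/K$ is $\dim U$ minus the rank of the weights.

We apply (B) at the orbifold point. There the calculation splits into twisted sectors, as it does for the single-trace spectrum [4,11], and each sector reduces to a small matrix.

# 2. The orbifold point

## 2.1 Fields and couplings

Let $V=\mathbb C^3$, and let $R_i$ be the irreducible representations of $\Gamma$, of dimensions $d_i$. Let $\rho$ be the action of $\Gamma$ on $R=\bigoplus_iR_i\otimes\mathbb C^{Nd_i}$, which is $N$ copies of the regular representation. The gauge group is $G=\prod_iSU(Nd_i)$. The chiral fields are the linear maps $X:V\to{\rm End}\,R$ with
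$$\rho(g)X(v)\rho(g)^{-1}=X(gv). \tag{2.1}$$
They are the arrows of the McKay quiver, and we denote the multiplicity space of arrows from $j$ to $i$ by $A_{ij}$. As in [2], the gauge singlets (the traces of loops) are dropped. The one-loop $\beta$-functions vanish because $\dim(V\otimes R_i)=3d_i$.

With $X_\mu=X(e_\mu)$, the orbifold superpotential is $W_0={\rm Tr}\,X_1[X_2,X_3]$. We fix the point $p=(q,W_0)$, with all $q_i\neq0$. Appendix A shows that its orbit is closed. To use (B) we need the kernel and cokernel of the map
$$\xi\longmapsto\big(\delta_\xi W_0,\ -{\rm tr}_E\,\xi F^2\big). \tag{2.2}$$

In this section and in Appendix A we exclude the case in which $N=2$ and $V$ contains the trivial representation. It is treated directly in Sections 3.3 and 4.1. Thus no $SU(2)$ node carries a loop.

Let $B$ be the torus formed by the centers of the groups $GL(Nd_i)$. It acts as a flavor symmetry and fixes $W_0$, so (2.2) splits according to $B$-charge. The neutral part of ${\rm Lie}\,H$ is $\bigoplus{\rm End}\,A_{ij}$. The neutral part $Y^B$ of $Y$ is spanned by traces of closed paths of length three. These traces are linearly independent, since loops occur only at nodes with $Nd_i\ge3$.

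## 2.2 Twisted sectors

We begin with the neutral part. Define
$$O_g(u,v,w)={\rm Tr}\,\rho(g)X(u)X(v)X(w),\qquad \Theta_g={\rm Tr}\,\rho(g)F^2 .$$
Cyclicity of the trace gives
$$O_g(u,v,w)=O_{hgh^{-1}}(hu,hv,hw),\qquad O_g(u,v,w)=O_g(g^{-1}w,u,v). \tag{2.3}$$
The $O_g$ span $Y^B$ and obey no other relations. Indeed, the path algebra of the quiver is Morita equivalent to the crossed product of the tensor algebra of $V$ with $\Gamma$ (see [12]). The two algebras therefore have the same quotient by commutators, and (2.3) presents this quotient in degree three.

Let $P_g$ be $V^{\otimes3}$ modulo the second relation in (2.3), and let $C(g)$ be the centralizer of $g$ in $\Gamma$. Then
$$Y^B=\bigoplus_{[g]}(P_g)^{C(g)},$$
with one summand for each conjugacy class. The $\Theta_g$, one per class, form a basis of the span of the ${\rm tr}F_i^2$, because the character table is invertible.

The neutral generators are the bimodule endomorphisms of $\mathbb C\Gamma\otimes V$. Explicitly,
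$$\delta X(v)=\sum_g\rho(g)X(\xi_gv),\qquad \xi_g\in{\rm End}\,V,\qquad \xi_{hgh^{-1}}=h\xi_gh^{-1}.$$
To compute their anomaly we insert the projector onto (2.1). Using ${\rm Tr}\,\rho(h)F=0$ and ${\rm Tr}\,\rho(h)=N|\Gamma|\delta_{h,1}$, we get
$$
\begin{aligned}
{\rm tr}_E\,\xi F^2&=\frac1{|\Gamma|}\sum_{g,h}{\rm tr}_V(h^{-1}\xi_g)\Big[\Theta_{gh}\,{\rm Tr}\,\rho(h^{-1})+\Theta_{h^{-1}}{\rm Tr}\,\rho(gh)\Big]\\
&=N\sum_g{\rm tr}_V\big((1+g)\xi_g\big)\,\Theta_g .
\end{aligned}
$$
So (2.2) does not mix conjugacy classes. In the class of $g$ it is the restriction to $C(g)$-invariants of
$$D_g(\xi)=\Big(\epsilon^{\mu\nu\sigma}O_g(\xi e_\mu,e_\nu,e_\sigma),\ -N\,{\rm tr}_V\big((1+g)\xi\big)\Theta_g\Big), \tag{2.4}$$
where $\xi\in{\rm End}\,V$ commutes with $g$. Taking invariants of a finite group commutes with taking kernels and cokernels, so it is enough to study $D_g$.

**The sector $g=1$.** Here $P_1={\rm Sym}^3V\oplus\Lambda^3V$ and $D_1(\xi)={\rm tr}\,\xi\cdot(W_0,-2N\Theta_1)$. The kernel is $sl(V)$ and the cokernel is ${\rm Sym}^3V\oplus\mathbb C\Theta_1$.

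**The sectors $g\ne1$.** Choose a basis with $ge_\mu=\lambda_\mu e_\mu$, and let $(\mu,\nu,\sigma)$ denote a permutation of $(1,2,3)$. By (2.3), a basis of $P_g$ consists of:

* $O_{123}$ and $O_{132}$;
* $O_{\mu\mu\nu}$, whenever $\lambda_\mu^2\lambda_\nu=1$, that is, whenever $\lambda_\mu=\lambda_\sigma$;
* $O_{\mu\mu\mu}$, whenever $\lambda_\mu=1$.

The off-diagonal generator $e_\sigma\mapsto e_\mu$ commutes with $g$ exactly when $\lambda_\mu=\lambda_\sigma$. It has no anomaly, and its image is $\pm(1-\lambda_\mu^{-1})O_{\mu\mu\nu}$. This is non-zero because $g\neq1$. Hence the off-diagonal generators map isomorphically onto the operators of the second kind.

The three diagonal generators change $W_0$ by
$$O_{123}-O_{132},\qquad \lambda_1^{-1}O_{123}-\lambda_2O_{132},\qquad \lambda_3O_{123}-\lambda_1^{-1}O_{132}.$$
Two of the $2\times2$ minors are $\lambda_2(\lambda_3-1)$ and $\lambda_3(1-\lambda_2)$, so the rank is two. The one combination which preserves $W_0$ is $\xi=1-g^{-1}$, that is, $\delta X=[\rho(g),X]$. Its anomaly is proportional to
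$${\rm tr}_V\,(1+g)(1-g^{-1})={\rm tr}\,g-{\rm tr}\,g^{-1}=-\det(1-g).$$

We conclude that $D_g$ is an isomorphism if $g$ has no eigenvalue $1$. Otherwise $g$ fixes a line $V^g$, the kernel is spanned by $1-g^{-1}$, and the cokernel is ${\rm Sym}^3V^g\oplus\mathbb C\Theta_g$.

Let $L$ be the set of non-trivial conjugacy classes with an eigenvalue $1$, and let $\ell=|L|$. The neutral kernel of (2.2) generates two commuting groups:

* $Z$, the identity component of the centralizer of $\Gamma$ in $SL(V)$;
* an $\ell$-dimensional torus $B_0\subset B$, generated by the class sums $\sum_{g'\in[g]}\rho(g')$ with $[g]\in L$.

The neutral cokernel is $\mathbb C^{1+\ell}\oplus S$, where
$$S=({\rm Sym}^3V)^\Gamma\oplus\bigoplus_{[g]\in L}({\rm Sym}^3V^g)^{C(g)}. \tag{2.5}$$
Both groups act trivially on $\mathbb C^{1+\ell}$. On $S$, the torus $B_0$ acts trivially and $Z$ acts through $V$.

## 2.3 Baryonic operators

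The $B$-charge of a product of arrows is the number of outgoing minus incoming arrows at each node. Gauge invariance requires it to be divisible by $Nd_i$ at node $i$. For three arrows the positive charges add up to at most three.

So there are no charged operators for $N\ge4$. For $N=2,3$, a charged operator has charge $N$ at one node, $-N$ at another, and zero elsewhere. Both nodes are one-dimensional characters, say $\chi$ and $\chi u$ with $u\neq1$. The arrows from $\chi$ to $\chi u$ are labeled by $V_u$, where a subscript $u$ denotes the subspace on which $\Gamma$ acts by $u$.

**$N=3$.** All three arrows run from $\chi$ to $\chi u$ and are contracted into a determinant. These operators form ${\rm Sym}^3V_u$. There are no charged generators for $N\ge3$.

**$N=2$.** The three arrows contain two paths from $\chi$ to $\chi u$. If both paths had length one, the third arrow would be a loop at some other node, and there would be no invariant. So the lengths are one and two, and each such triangle has exactly one invariant. These operators form $V_u\otimes(V\otimes V)_u$.

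Charged generators mix oppositely oriented arrows between two $SU(2)$ nodes. They require both $V_u$ and $V_{u^{-1}}$ to be non-zero. Since $V$ has determinant one and no trivial summand, this means $u^2=1$ and $\dim V_u=1$. As $\Lambda^2V\cong V^*$, it is also the condition for $V_u\otimes(\Lambda^2V)_u\neq0$.

In that case there is one charged generator for each $\chi$. It replaces the arrow $\chi u\to\chi$ in $W_0$ by the arrow $\chi\to\chi u$, and the result spans $V_u\otimes(\Lambda^2V)_u$. Hence there is no charged kernel, and only the symmetric part of $V\otimes V$ survives in the cokernel.

Altogether, the charged cokernel is
$$
S'=\bigoplus_{\chi}\ \bigoplus_{u\neq1}\begin{cases}0,&N\ge4,\\ {\rm Sym}^3V_u,&N=3,\\ V_u\otimes({\rm Sym}^2V)_u,&N=2,\end{cases} \tag{2.6}
$$
where $\chi$ and $u$ run over one-dimensional characters. Again $Z$ acts through $V$.

Up to normalization, the generator $[g]$ of $B_0$ has charge $\chi(g)(u(g)-1)$ on the summand $(\chi,u)$. These charges sum to zero over $\chi$. By independence of characters, their rank at fixed $u$ is
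$$r_u=\#\{\text{distinct images in }\Gamma/[\Gamma,\Gamma]\text{ of the classes }[g]\in L\text{ with }u(g)\ne1\}. \tag{2.7}$$

From (B) we obtain our general formula:
$$\boxed{\ \dim\mathcal M=1+\ell+\dim\,(S\oplus S')/\!/(Z\times B_0)\ } \tag{2.8}$$
We now evaluate it for every $\Gamma$.

# 3. Abelian orbifolds

Let $k=|\Gamma|$. The basis vectors $x,y,z$ of $V$ carry characters $a,b,c$. We write these additively, so $a+b+c=0$, and they generate the dual group. Then
$$\ell=|\ker a|+|\ker b|+|\ker c|-3 .$$
The space $S$ is spanned by the invariant cubic monomials, with $x^3$ repeated $|\ker a|$ times when $3a=0$, and similarly for $y^3$ and $z^3$. The monomial $x^2y$ is invariant exactly when $a=c$.

## 3.1 General $N$

Here $N\geq4$, so $S'=0$.

* **$a,b,c$ distinct.** The group $Z$ is a two-torus and $xyz$ is neutral. Any two cubes have linearly independent weights, so (C) removes the cubes unless all three occur. This gives $\dim\mathcal M=\ell+2$. All three occur only for $\mathbb Z_3(1,2,0)$ and $\mathbb Z_3\times\mathbb Z_3$. There are then $\ell+3$ cubes, and (D) gives $2\ell+3$, which is $7$ and $15$ respectively.
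* **$a=b\neq c$.** Here $Z=GL(2)$, and $S$ consists of the triplet $z\,{\rm Sym}^2(x,y)$ and possibly copies of $z^3$. The center of $Z$ removes the latter. The triplet has one invariant, so $\dim\mathcal M=\ell+2$.
* **$a=b=c$.** This is $\mathcal N=4$ SYM or $\mathbb Z_3(1,1,1)$. Ternary cubics have two independent $SL(3)$ invariants, so $\dim\mathcal M=3$.

In [2] it was left open whether the $z^3$ couplings can be turned on at high loop order when $3c=0$ and $3a\neq0$. It is a direct consequence of [7] that they cannot. They are the only coordinates of $U$ charged under the central $\mathbb C^*\subset H$ with charges $(1,1,-2)$, and (C) applies. In particular, the $\mathcal N=2$ necklace with $k>3$ has $\dim\mathcal M=k+1$, rather than the value $2k$ quoted in Appendix E of [13].

## 3.2 $SU(N=3)$

For trivial $\Gamma$ nothing changes, so assume $k>1$. We construct a point of $S\oplus S'$ with a closed orbit and a finite stabilizer.

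For each of $x,y,z$ whose character is non-zero, turn on its cube in $S'$, with the same coefficient for all $\chi$. If one character vanishes, turn on the corresponding cube in $({\rm Sym}^3V)^\Gamma$ instead. Normalize so that the three contributions have equal norm.

The D-term of $\xi\in{\rm Lie}\,Z$ is then proportional to ${\rm tr}\,\xi=0$. The D-terms of $B_0$ vanish after summing over $\chi$. So the orbit is closed by (A).

A generator which fixes this point preserves a sum of cubes of a basis on every multiplicity space between distinct nodes. It therefore vanishes on these spaces. On the loops $B_0$ acts trivially, and the remaining cube forces the generator of $Z$ to vanish there too. So the stabilizer is finite, and (B) gives
$$\dim\mathcal M=1+\dim S+\dim S'-\dim Z .$$

Let $\nu$ be the number of characters among $a,b,c$ which have order three. A character of multiplicity one contributes $k$ cubes, in $S'$ if it is non-zero and in $S$ if it is zero. It contributes $k/3$ more if it has order three. We find
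$$
\dim\mathcal M=\begin{cases}1+1+3k+\nu k/3-2=3k+\nu k/3,& a,b,c\text{ distinct},\\ 1+3+4k+k+\nu k/3-4=5k+\nu k/3,& a=b\ne c,\\ 1+10+30-8=33,& a=b=c.\end{cases} \tag{3.1}
$$

For $(a,\frac k3-a,-\frac k3)$, with distinct characters and $k>3$, this is $10k/3$. For $\mathbb Z_6(1,1,4)$ it is $32$. The thesis [2] gives $4k$ and $36$. The difference arises because only $k/3$ of the $k$ couplings called $h^I_{333}$ there are independent.

## 3.3 $SU(N=2)$

First let $a,b,c$ be non-zero. By (2.6), $S'$ contains $k$ copies of $z\cdot(xy)$ if $2c=0$, and $k$ copies of $y\cdot(x^2)$ if $b=2a$. The same holds for permutations, and there is nothing else. If none of these relations holds, Section 3.1 applies unchanged. The remaining cases are as follows.

* **$a=b$.** The group is $\mathbb Z_k(1,1,-2)$, and $S'\neq0$ only for $k=4,5$.

  For $k=5$ the new operators are $x\cdot(z^2)$ and $y\cdot(z^2)$. The center of $Z$ removes them, and the dimension stays $2$.

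  For $k=4$ there are four new triplets, making five in all. The only element of $L$ lies in $\ker c$, so $B_0$ acts trivially. Five vectors of $SO(3)$ have $12$ independent invariants, so $\dim\mathcal M=2+12=14$.

* **$a,b,c$ all of order two.** The group is $\mathbb Z_2\times\mathbb Z_2$ and $\ell=3$. There are twelve new operators, all neutral under $Z$. Their $B_0$ charges have rank three, so (D) gives $\dim\mathcal M=5+12-3=14$.

* **$a,b,c$ distinct, and only $c$ of order two.** The relation $c=2a$ would force $a=b$, and $a=2c$ would force $a=0$. So all operators other than $xyz$ and $z\cdot(xy)$ are made of $x$ and $y$ alone, and the charges $(1,1,-2)$ remove them. Since $|\ker c|=k/2$, we have $r_c=\ell-(k/2-1)$. Then (D) gives
$$\dim\mathcal M=\ell+2+k-r_c=\tfrac32k+1 .$$

* **$a,b,c$ distinct, none of order two, and $b=2a$.** The group is $\mathbb Z_k(1,2,-3)$ with $k\ge7$. A second relation of the form $b=2a$ holds only for $k=7,8$.

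  For $k\ge9$, the charges $(1,-1,0)$ are positive on $y\cdot(x^2)$. They vanish on $S$, which contains only $xyz$ and possibly $z^3$. So we return to Section 3.1.

  For $k=7$ we have $\ell=0$ and seven copies each of $x^2y$, $y^2z$ and $z^2x$. The weights sum to zero and have rank two, so $\dim\mathcal M=2+21-2=21$.

  For $k=8$ we have $\ell=1$ and eight copies each of $x^2y$ and $z^2y$, with opposite weights. The element of $L$ lies in $\ker b$, so $B_0$ acts trivially. Thus $\dim\mathcal M=3+16-1=18$.

There are two checks. The value $21$ agrees with Section 2.2 of [6]. Also, at $N=2$ the groups $\mathbb Z_4(1,1,2)$ and $\mathbb Z_2\times\mathbb Z_2$ give the same gauge theory, a tetrahedron with doubled edges. The two different calculations both gave $14$.

Now let $c=0$, the case excluded from Section 2. We work directly with (1.2). There are $k$ nodes with adjoint fields $\Phi_I$, and ${\rm Tr}\,\Phi_I^3=0$.

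* **$k\ge3$.** Each edge carries a flavor doublet of bifundamentals $Q$. For $k=3$ there are $Q^3$ couplings, which the charges $(1,1,-2)$ remove. The $2k$ couplings $\Phi QQ$ are antisymmetric in flavor, so $H$ acts on them through a torus. Their weights form the incidence matrix of a cycle of length $2k$, which has rank $2k-1$. The weight of $q_I$ is $-2$ times the sum of the weights of the two couplings of $\Phi_I$. So (D) gives $3k-(2k-1)=k+1$.
* **$k=2$.** The couplings are two vectors $v_1,v_2\in\Lambda^2\mathbb C^4$, with $SL(4)$ invariants $v_1^2$, $v_1\cdot v_2$ and $v_2^2$. If $v_i$ has weight $w_i$ under the center of $H$, then $q_i$ has weight $-4w_i$. So (D) gives $5-2=3$.
* **$k=1$.** The only superpotential is $W_0$, and $\dim\mathcal M=1$.

# 4. Non-abelian orbifolds

We write $\omega=e^{2\pi i/3}$, and denote by $\kappa\in\{1,3\}$ the number of scalar matrices in $\Gamma$.

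## 4.1 Reducible groups

Here $V=V_2\oplus\psi$, where $V_2$ is irreducible with basis $x,y$, and $\psi=(\det V_2)^{-1}$ has basis $z$. The group $Z=\mathbb C^*$ acts with charges $(1,1,-2)$.

By Schur's lemma, neither $V_2\otimes\psi^2$ nor ${\rm Sym}^2V_2\otimes\psi\cong sl(V_2)$ contains an invariant. Every line $V^g$ either lies in $V_2$ or is spanned by $z$. So the only $Z$-charges in $S$ are $3$ and $-6$.

### General $N$

If charge $3$ does not occur, (C) gives
$$\dim\mathcal M=\ell+1. \tag{4.1}$$

Suppose that it occurs. An element which acts on $V_2$ by a scalar $\lambda$ belongs to every $C(g)$, and it multiplies the operators of charge $3$ by $\lambda^3$. Hence $\lambda^3=1$, and the element is a scalar matrix in $SU(3)$.

In particular, $\ker\psi\subset SU(2)$ does not contain $-1$. It is therefore cyclic of odd order $m$, with $m\geq3$ because $\Gamma$ is non-abelian. Diagonalize it. Since it is a normal subgroup, every element of $\Gamma$ is diagonal or antidiagonal on $V_2$.

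An antidiagonal element squares to a scalar on $V_2$, so its cube $\sigma$ is an involution. For diagonal $h$, the element $h\sigma h\sigma$ acts on $V_2$ by the scalar $\det_{V_2}h$. This determinant is thus a cube root of unity, and $h$ is a scalar in $\Gamma$ times an element of $\ker\psi$. We conclude that
$$\Gamma=D_m\quad(\kappa=1)\qquad\text{or}\qquad\Gamma=D_m\times\mathbb Z_3\quad(\kappa=3),\qquad m\ge3\text{ odd}.$$
Here $D_m\subset SO(3)$ is dihedral of order $2m$, and $\mathbb Z_3$ is the center of $SU(3)$.

Set $\eta=1$ if $\kappa=3$ and $3\mid m$, and $\eta=0$ otherwise. The set $L$ consists of:

* $(m-1)/2$ classes in $\ker\psi$, each giving an operator of charge $-6$;
* the class of $\sigma$, giving an operator of charge $3$;
* if $\eta=1$, the two classes $\omega^{\pm1}{\rm diag}(\omega,\omega^2,1)$. Their centralizer is $\mathbb Z_m\times\mathbb Z_3$, so they give operators, of charge $3$, only for $m=3$.

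The only invariant cubic is $x^3+y^3$, for $m=3$. So
$$\ell=\tfrac{m+1}2+2\eta,\qquad \dim S=\tfrac{m+1}2+\kappa\delta_{m,3}.$$
Both signs of the charge occur, and (D) gives
$$\dim\mathcal M=m+1+2\eta+\kappa\,\delta_{m,3}. \tag{4.2}$$

### $N=3$

All baryons have $Z$-charge $-6$, so (4.1) is unchanged for the groups to which it applies. The two dihedral series have $2\kappa$ baryons, and $r_\psi=1+2\eta$ by (2.7). By (D) the dimension grows by $2\kappa-r_\psi$:
$$\dim\mathcal M=m+2\kappa+\kappa\,\delta_{m,3}. \tag{4.3}$$

### $N=2$

Let $\psi\neq1$. Then $S'\ne0$ exactly when $\psi$ occurs in ${\rm Sym}^2V_2$, that is, when $\psi^2$ occurs in $sl(V_2)$. This means $\psi^2\neq1$ and $V_2\otimes\psi^2\cong V_2$, and the multiplicity is then one. Taking determinants shows that $\psi$ has order four.

Diagonalize the intertwiner between $V_2\otimes\psi^2$ and $V_2$. Then $\ker\psi^2$ is diagonal and the other elements are antidiagonal on $V_2$. An element with $\psi=i$ has fourth power ${\rm diag}(-1,-1,1)$, so $\ker\psi$ is cyclic of even order $2m$. After rescaling the basis, $\Gamma$ is
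$$\Omega_m=\left\langle\begin{pmatrix}e^{i\pi/m}&0&0\\0&e^{-i\pi/m}&0\\0&0&1\end{pmatrix},\ \begin{pmatrix}0&e^{i\pi/4}&0\\e^{i\pi/4}&0&0\\0&0&i\end{pmatrix}\right\rangle,\qquad m\ge2 .$$

This group has order $8m$, and its commutator subgroup has order $m$. So $S'$ consists of eight operators, all neutral under $Z$. The group is not one of the dihedral ones above, so $S$ is removed by (C).

There are $m$ classes of $L$ in $\ker\psi$. The only other possible class is that of ${\rm diag}(1,-1,-1)$, present for even $m$. It raises both $\ell$ and $r_\psi$ by one. Hence
$$\dim\mathcal M=1+\ell+8-r_\psi=m+9. \tag{4.4}$$
For all other groups with $\psi\ne1$, the answer is the same as for $N\ge4$.

Finally let $\psi=1$, so that $\Gamma\subset SU(2)$. No arrow joins two distinct $SU(2)$ nodes. The action of $H$ on $U$ therefore differs from that at $N=4$ in only two ways. Some ${\rm Tr}\,\Phi^3$ couplings are missing, but (C) discards all of these anyway, since they are the only couplings charged under $Z$. Also the $k_i$ are halved, which does not affect the dimension because $q_i\mapsto q_i^2$ is a finite map. So (4.1) holds here too.

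## 4.2 Irreducible groups

Now $Z$ is trivial, and $S'=0$ because $V$ has no one-dimensional summand. Every marginal operator at the orbifold point is therefore exactly marginal.

Let $s$ be the number of independent invariant cubics. Let $t$ be the number of classes $[g]\in L$ for which $C(g)$ acts on $V^g$ by cube roots of unity. For all $N\ge2$, formula (2.8) becomes
$$\dim\mathcal M=1+\ell+s+t. \tag{4.5}$$

By the classification of finite subgroups of $SU(3)$ [14], an irreducible $\Gamma$ is either monomial or one of eight exceptional groups. A monomial group permutes the three axes through $\mathbb Z_3$ (type C) or through $S_3$ (type D).

### Monomial groups

Let $A$ be the diagonal subgroup of $\Gamma$. By irreducibility it contains non-scalar matrices. Let $n$ be the number of elements of $A$ which fix $z$, and set $m=|A|/n$. Each diagonal entry of $A$ then runs over the $m$-th roots of unity. For $\Delta(3n^2)$ and $\Delta(6n^2)$ we have $m=n$ and $\kappa=\gcd(n,3)$. The value $m=3$ occurs only for $A=\mathbb Z_3\times\mathbb Z_3$, that is, for $\Delta(27)$ and $\Delta(54)$.

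We go through the three kinds of elements.

* **Cyclic permutations of the axes.** These $2|A|$ elements have eigenvalues $1,\omega,\omega^2$. The centralizer of such a $g$ is generated by $g$ and the scalars, and has order $3\kappa$. They form $2\kappa$ classes in type C and $\kappa$ classes in type D. All of these count toward $t$.

* **Diagonal elements.** There are $3(n-1)$ non-trivial ones with an eigenvalue $1$. They form $n-1$ classes in type C and $\lfloor n/2\rfloor$ classes in type D. Their centralizers contain $A$, and equal $A$ when $m=3$. So they count toward $t$ exactly when $m=3$.

* **Exchanges of two axes (type D).** Take the axes to be $x$ and $y$. Conjugation by ${\rm diag}(\zeta,1,\zeta^{-1})$, with $\zeta^n=1$, multiplies such an element by ${\rm diag}(\zeta,\zeta^{-1},1)$. So its class is determined by its eigenvalue $w$ on $z$.

  The other two eigenvalues are $\pm\sqrt{-1/w}$. The square of the element lies in $A$, so $-w$ runs over the $m$-th roots of unity. Thus $L$ contains the class $w=-1$, and also the class $w=1$ if $m$ is even.

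  The centralizer is generated by the element itself and the matrices ${\rm diag}(\alpha,\alpha,\alpha^{-2})$ with $\alpha^m=1$. So the class $w=-1$ counts toward $t$ for $m=3$, and the class $w=1$ counts for $m=2,6$.

The $A$-invariant cubic monomials are $xyz$ and, for $m=3$, the three cubes. In type C this gives $s=1+\delta_{m,3}$. In type D the element with $w=-1$ reverses the signs of $xyz$ and of $z^3$, so $s=0$.

Adding up, we find
$$\text{type C:}\qquad\dim\mathcal M=n+1+4\kappa+3\delta_{m,3}, \tag{4.6}$$
$$\text{type D:}\qquad\dim\mathcal M=\lfloor n/2\rfloor+2+2\kappa+\begin{cases}2,&m=2,3,6,\\1,&\text{other even }m,\\0,&\text{other odd }m.\end{cases} \tag{4.7}$$

For $\Delta(27)$ we get $19$. This matches the description as a $dP_8$ quiver [5], with the dilaton, eight B-fields, eight complex structure moduli and two non-commutative deformations.

### Exceptional groups

We label these groups by their orders. The classes in $L$ are read from their known conjugacy classes [14,15]. We list each class as the pair (order of $g$, $|C(g)|$), with an exponent for repetitions.

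| $\Gamma$ | classes in $L$ | $\ell$ | $t$ | $\dim\mathcal M$ |
|---|---|---|---|---|
| $\Sigma(60)=A_5$ | $(2,4),(3,3),(5,5)^2$ | 4 | 3 | 8 |
| $\Sigma(60)\times\mathbb Z_3$ | $(2,12),(3,9)^3,(5,15)^2$ | 6 | 5 | 12 |
| $\Sigma(168)=PSL(2,7)$ | $(2,8),(3,3),(4,4)$ | 3 | 2 | 6 |
| $\Sigma(168)\times\mathbb Z_3$ | $(2,24),(3,9)^3,(4,12)$ | 5 | 4 | 10 |
| $\Sigma(1080)=3.A_6$ | $(2,24),(3,9)^2,(4,12),(5,15)^2$ | 6 | 5 | 12 |
| $\Sigma(108)$ | $(2,12),(3,9)^2,(4,12)^2$ | 5 | 5 | 11 |
| $\Sigma(216)$ | $(2,24),(3,9),(4,12)^3$ | 5 | 5 | 11 |
| $\Sigma(648)$ | $(2,72),(3,27),(3,9)^2,(4,12)$ | 5 | 3 | 9 |

None of these groups has a cubic invariant [14], so $s=0$. If $|C(g)|$ is $\kappa$ times the order of $g$, the centralizer is generated by $g$ and the scalars, and the class counts toward $t$. This leaves the involutions and the class $(3,27)$.

* In the first five rows, the involution lies in a Klein four-group, which acts on $V^g$ by a sign. It does not count.
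* In $\Sigma(108)$ and $\Sigma(216)$, the centralizer of the involution $g$ is $\mathbb Z_4\times\mathbb Z_3$ and $Q_8\times\mathbb Z_3$ respectively. It is generated by scalars and by square roots of $g$ with eigenvalues $1,i,-i$, which fix $V^g$. So it counts.
* The group $\Sigma(648)$ contains ${\rm diag}(\varepsilon,\varepsilon,\varepsilon\omega)$ with $\varepsilon=e^{4\pi i/9}$. The two remaining classes are represented by ${\rm diag}(1,\omega,\omega^2)$ and by $(x,y,z)\mapsto-(y,x,z)$. This matrix commutes with both and multiplies their fixed vectors by $\varepsilon$. Neither counts.

As a check, the McKay quiver of $A_5$ has $5$ nodes, $13$ arrows of multiplicity one, and $12$ closed paths of length three. So $\dim U-\dim H=5+12-13=4$. This equals $1+s+t$, as Section 2.2 requires.

# 5. Summary and Discussion

We collect the values of $\dim\mathcal M$. Throughout, $\ell$ is the number of non-trivial conjugacy classes with an eigenvalue $1$.

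* **Abelian $\Gamma$.** Let $k=|\Gamma|$, and let $\nu$ count the characters of order three among $a,b,c$. The first two rows apply unless a later row does.

| $\Gamma$ | $N\ge4$ | $N=3$ | $N=2$ |
|---|---|---|---|
| $a,b,c$ distinct | $\ell+2$ | $3k+\nu k/3$ | $\ell+2$ |
| exactly two equal | $\ell+2$ | $5k+\nu k/3$ | $\ell+2$ |
| $a,b,c$ distinct and non-zero, exactly one of order two | $\ell+2$ | $3k+\nu k/3$ | $3k/2+1$ |
| trivial | 3 | 3 | 1 |
| $\mathbb Z_3(1,1,1)$ | 3 | 33 | 3 |
| $\mathbb Z_3(1,2,0)$ | 7 | 11 | 4 |
| $\mathbb Z_3\times\mathbb Z_3$ | 15 | 36 | 15 |
| $\mathbb Z_4(1,1,2)$ | 3 | 20 | 14 |
| $\mathbb Z_2\times\mathbb Z_2$ | 5 | 12 | 14 |
| $\mathbb Z_7(1,2,4)$ | 2 | 21 | 21 |
| $\mathbb Z_8(1,2,5)$ | 3 | 24 | 18 |

* **Non-abelian reducible $\Gamma$.** The dimension is $\ell+1$ for all $N\geq2$, with two kinds of exception. For $D_m$ and $D_m\times\mathbb Z_3$ with $m$ odd, it is (4.2) when $N\ne3$ and (4.3) when $N=3$. For $\Omega_m$ at $N=2$ it is $m+9$. In particular, the $\mathcal N=2$ quivers of affine types $D$ and $E$ have no exactly marginal directions beyond their gauge couplings.

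* **Irreducible $\Gamma$.** For all $N\ge2$ the dimension is $1+\ell+s+t$. It is given by (4.6), (4.7) and the table of Section 4.2. In every case $t\ge1$.

The classes in $L$ are those which fix a circle in $S^5$. The $1+\ell$ universal directions are naturally interpreted as the axio-dilaton and the two-form moduli on these circles, as in the cyclic case [2,4].

The twisted operators ${\rm Tr}\,\rho(g)X(v)^3$, with $v\in V^g$, behave differently in the three classes of groups. For reducible $\Gamma$ they are charged under a flavor symmetry and are usually marginally irrelevant. For irreducible $\Gamma$ that symmetry is absent. AdS/CFT then predicts $t\geq1$ further twisted moduli in every such background.

Our results concern the fixed points connected to zero coupling. They say nothing about components which exist only at strong coupling. We have not treated a single brane, $N=1$, or orbifolds with discrete torsion.

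# Appendix A. The orbit of the orbifold point is closed

We first consider the subgroup $H^B=\prod GL(A_{ij})$, acting on the $q_i$ and on $Y^B$.

An element $a\in A_{ij}$ is a triple of maps $a_\mu:R_j\to R_i$ which defines an intertwiner $V\otimes R_j\to R_i$. We take unitary representations and set $\|a\|^2=\sum_\mu{\rm tr}\,a_\mu^\dagger a_\mu$. All sums below run over orthonormal bases. Decomposing $V\otimes R_i$ into irreducibles gives
$$\sum_kd_k\sum_{c\in A_{ki}}c_\mu^\dagger c_\nu=\delta_{\mu\nu}\,1_{R_i}. \tag{A.1}$$

Elements of $Y^B$ are cyclically symmetric trilinear forms $w(a,b,c)$, with $a\in A_{ij}$, $b\in A_{jk}$ and $c\in A_{ki}$. Up to normalization, $W_0$ is [1]
$$w_0(a,b,c)=\epsilon^{\mu\nu\sigma}\,{\rm tr}\,a_\mu b_\nu c_\sigma .$$
Fact (A) lets us choose the metric, and we take
$$\|w\|^2=\sum_{i,j,k}d_id_jd_k\sum_{a,b,c}|w(a,b,c)|^2 .$$

Put $f^\nu=\epsilon^{\mu\nu\sigma}c_\sigma a_\mu$. Since $\epsilon$ is $\Gamma$-invariant, the triple $(f^\nu)^\dagger$ belongs to $A_{jk}$. Therefore
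$$\sum_b|w_0(a,b,c)|^2=\sum_\nu{\rm tr}\,(f^\nu)^\dagger f^\nu .$$
Summing over $c$ with (A.1), we get for every $a\in A_{ij}$
$$\sum_kd_k\sum_{b,c}|w_0(a,b,c)|^2=2\|a\|^2 .$$
Hence, for $\xi=(\xi_{ij})\in\bigoplus{\rm End}\,A_{ij}$,
$$\langle w_0,\xi w_0\rangle=6\sum_{i,j}d_id_j\,{\rm tr}\,\xi_{ij}.$$

On the other hand, (1.1) gives $k_i(\xi)=N\sum_jd_j({\rm tr}\,\xi_{ij}+{\rm tr}\,\xi_{ji})$. Choose the metric on the $i$-th gauge coupling so that $\|q_i\|^2=3d_i/N$. Then
$$\langle w_0,\xi w_0\rangle-\sum_i\|q_i\|^2k_i(\xi)=0,$$
and the $H^B$-orbit of $p$ is closed. For $N\geq3$ we have $H=H^B$, and we are done.

For $N=2$, choose instead a metric on $U$ invariant under the full unitary flavor group. By (A), the closed $H^B$-orbit of $p$ contains a point $(q',W')$ at which the D-terms of $H^B$ vanish in this metric.

Let $\xi$ be a generator with non-zero $B$-charge. Then $\xi W'$ is charged, so it is orthogonal to the neutral $W'$. Also $k_i(\xi)=0$, because $k_i$ is invariant under conjugation. So all the D-terms of $H$ vanish at $(q',W')$, and the $H$-orbit of $p$ is closed.
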